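# Pion-nucleon elastic scattering at two loops: the amplitude at $O(p^5)$ level in baryon chiral perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pion-nucleon elastic amplitude is calculated to $O(p^5)$, the order at which two-loop graphs enter, in the isospin limit and at fixed pion mass. It is the sum of the covariant $O(p^4)$ amplitude, a polynomial with five new constants, and a dispersion integral. All absorptive parts, including the $\pi\pi N$ cut, are reduced to one-dimensional integrals of elementary functions. Analytic checks are given and the effect at threshold is discussed.

## 1. Introduction

The chiral expansion of $\pi N$ scattering has to deal with power counting breaking terms [1]. They can be removed by the heavy baryon expansion [2], by infrared regularization [3] or by the extended-on-mass-shell (EOMS) scheme [4]. In each framework the amplitude is known to $O(p^4)$, the complete one-loop order [5–8]. Later studies included the $\Delta(1232)$ [9] and matched the amplitude to Roy–Steiner equations [10].

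Two-loop results exist for the nucleon mass [11], the axial charge [12], the sigma term [13] and form factor spectral functions [14]. To our knowledge the scattering amplitude has not been obtained at this order. Its absence was noted in Ref. [15], where it is needed for the sixth-order nuclear force.

In this paper we extend the EOMS amplitude of Chen, Yao and Zheng [7,8] to $O(p^5)$. We reconstruct it from unitarity and analyticity, as was done for $\pi\pi$ scattering at two loops [16] and for $\pi N$ scattering at one loop [6]. Unlike those cases, the present one has a three-body cut and a low-lying double spectral function [17]. We handle them with a dispersion relation along rays in the $(\nu^2,t)$ plane, a variant of the relations on curves of Ref. [18]. The treatment of the two-pion cut for a static nucleon follows Ref. [14].

## 2. N⁴LO calculation

### Lagrangian and result

We use the effective Lagrangian of Ref. [8], with low-energy constants (LECs) $c_i,d_j,e_k,\ell_i$. Throughout, $m$, $M$ and $F$ are the physical nucleon mass, pion mass and pion decay constant, and $g=Fg_{\pi N}/m$. For a static nucleon the leading terms in the sigma parametrization are

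$$
\mathcal L_{\pi N}=N^\dagger\Big\{i\partial_0-\frac{\boldsymbol\tau\cdot(\boldsymbol\pi\times\dot{\boldsymbol\pi})}{4F^2}-\frac{g}{2F}\tau^a\boldsymbol\sigma\cdot\Big(\nabla\pi^a+\frac{\pi^a\pi^b\nabla\pi^b}{2F^2}\Big)+\dots\Big\}N. \tag{1}
$$

For $\pi^a(q)N\to\pi^b(q')N$ we write, with $E^{ba}=\frac12[\tau^b,\tau^a]$ and $\nu=(s-u)/4m$,

$$
T^{ba}=\delta^{ba}T^++E^{ba}T^-,\qquad T^\pm=\bar u'\Big[D^\pm+\frac{i}{2m}\sigma^{\mu\nu}q'_\mu q_\nu B^\pm\Big]u .
$$

In the static limit $\nu$ becomes the pion energy $\omega$, and $T^\pm/2m\to G^\pm+\Sigma_qH^\pm$, where $G=D$, $H=B/2m$ and $\Sigma_q=i\boldsymbol\sigma\cdot(\mathbf q'\times\mathbf q)$. We set $k^2=\omega^2-M^2$ and $Q=\mathbf q'\cdot\mathbf q=k^2+t/2$. By crossing symmetry, the four functions

$$
X=G^+,\quad G^-/\omega,\quad H^+/\omega,\quad H^-
$$

depend only on $\omega^2$ and $t$. We assign them $N=3,3,2,2$, respectively.

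Let $T_{\rm cov}$ be the $O(p^4)$ EOMS amplitude of Refs. [7,8]. It is to be written in terms of $m,M,F,g$, with the exact nucleon pole and with its loops not expanded in $1/m$. We shall show that

$$
\begin{aligned}
D^+&=D^+_{\rm cov}+\Delta G^+, & D^-&=D^-_{\rm cov}+\Delta G^-+\nu(f_1\nu^4+f_2\nu^2t+f_3t^2),\\
B^-&=B^-_{\rm cov}+2m\Delta H^-, & B^+&=B^+_{\rm cov}+2m\Delta H^++2m\nu(f_4\nu^2+f_5t),
\end{aligned}\tag{2}
$$

up to $O(p^6)$ in $D^\pm$ and $O(p^4)$ in $B^\pm$. Here $f_1,\dots,f_5$ are new constants and, with $\omega=\nu$,

$$
\begin{aligned}
\Delta X(\omega^2,t)={}&\frac1\pi\int_{M^2}^\infty\frac{d\omega'^2}{\omega'^2-\omega^2}\Big(\frac{\omega^2}{\omega'^2}\Big)^{N}\rho_s[X]\Big(\omega'^2,\frac{t\omega'^2}{\omega^2}\Big)\\
&+\frac1\pi\int_{4M^2}^\infty\frac{dt'}{t'-t}\Big(\frac{t}{t'}\Big)^{N}\rho_t[X]\Big(\frac{\omega^2t'}{t},t'\Big).
\end{aligned}\tag{3}
$$

The absorptive parts $\rho_s=\rho_{\rm el}+\rho_{\rm in}$ and $\rho_t$ are given in Eqs. (7), (10) and (13).

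Equation (3) holds for $\omega^2t<0$ and, by continuity, on the axes. This includes the physical region. On the cuts one takes $\omega^2+i0$ or $t+i0$. As in any static expansion, the error estimate is not uniform at the branch points.

### Derivation of the representation

We define the chiral expansion by the heavy baryon Lagrangian, whose power counting is manifest at any number of loops. At one loop, the covariant graphs reproduce the heavy baryon series with all its $1/m$ corrections, up to terms absorbed by LECs [3,6]. Apart from contact terms, the $O(p^5)$ graphs missing from $T_{\rm cov}$ are therefore:

- two-loop graphs with leading vertices;
- one-loop graphs with two $c_i$ vertices, one $d_j$ vertex or one $\ell_i$ vertex.

These start at $O(p^5)$, so they can be evaluated with a static nucleon. Their renormalized sum has no nucleon pole, because $T_{\rm cov}$ already contains the exact one.

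The Feynman denominator of a static graph is linear in $\omega$ and $t$, with real coefficients. There are three cases.

(a) An external pion is attached to the nucleon line. Its three-momentum can be routed along that line, whose propagators do not depend on it. The graph is a polynomial in $t$, and its singularities in $\omega$ are real.

(b) Both external pions are attached to the same mesonic vertex. The graph is a polynomial in $\omega$, and its singularities in $t$ are real.

(c) They are attached to different mesonic vertices. If $n_0$ pion lines end on the nucleon line and the mesonic vertices have $n_i$ legs, the number of loops is $n_0/2+\sum_i(n_i/2-1)-1$. At two loops this forces $n_0=2$ and two four-pion vertices. Apart from external self-energies, the graph is a $\pi\pi$ bubble folded with the tree $\pi N$ amplitude.

In case (c) we insert the spectral representation of the bubble. This gives a superposition of one-loop graphs containing a meson of mass at least $2M$, plus terms of type (b). The only scalar integral depending on both variables is the box. It obeys a fixed-$t$ dispersion relation with absorptive part proportional to the function $\mathcal B$ of Eq. (B.2), which is analytic in $t$ away from $t\ge4M^2$.

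Hence the missing part of $X$ is analytic in the product of the two cut planes. The cuts start at the normal thresholds $\omega^2=M^2$ and $t=4M^2$.

Now fix $\omega^2>0>t$ and consider this part at $(\lambda\omega^2,\lambda t)$ as a function of complex $\lambda$. It has cuts for $\lambda\ge M^2/\omega^2$ and $\lambda\le4M^2/t$. By dimensional analysis, large $\lambda$ is equivalent to small $M$. As in Ref. [16], we use the standard premise of chiral power counting that there are no inverse powers of $M$ at generic momenta. Up to logarithms, the four functions then grow at most as $\lambda^{5/2},\lambda^2,\lambda,\lambda^{3/2}$.

Cauchy's formula with $N$ subtractions at $\lambda=0$ gives Eq. (3) plus the Taylor polynomial of total degree below $N$ in $(\omega^2,t)$. On the left cut, $\lambda+i0$ corresponds to $t'-i0$, and this sign is compensated by the reversed integration limits. The case $\omega^2<0<t$ lies on the same line.

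The four Taylor polynomials have $6+6+3+3=18$ coefficients. Thirteen of the monomials already multiply $\hat c_{1,\dots,4}$, $d_1+d_2$, $d_3$, $d_5$, $d_{14}-d_{15}$ and $e_{14,\dots,18}$ in the tree amplitude of Ref. [8]. At fixed $M$ they only shift these LECs by amounts of higher order. The other five are displayed in Eq. (2).

It remains to find $\rho_s$ and $\rho_t$. The absorptive parts of $T_{\rm cov}$ are the products of tree amplitudes through $O(p^4)$, and we subtract them from the unitarity relations. Intermediate $\pi\pi\pi N$ and $4\pi$ states start at $O(p^7)$ and do not contribute.

### Lower-order input

Put $\Sigma_{ij}=i\epsilon_{ijk}\sigma_k$. The static amplitudes of order $p$ and $p^2$ have the form $S_n+q'_i(p_n)_{ij}q_j$, with

$$
\begin{aligned}
S_1&=\frac{\omega E}{2F^2}, & p_1&=-\frac{g^2(E+\Sigma)}{2F^2\omega},\\
S_2&=\frac{2(c_2+c_3)\omega^2-4c_1M^2}{F^2}, & p_2&=\frac{c_4E\Sigma-2c_3}{F^2}.
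\end{aligned}\tag{4}
$$

The static $O(p^3)$ amplitude [19], in terms of the functions of Appendix A, is

$$
\begin{aligned}
F^4G_3^+&=\frac{\omega^2r}{8\pi}+\frac{g^4QY_+}{12\pi}+\frac{g^2}{32\pi}(M^2-2t)\big[M+(2M^2-t)A(t)\big],\\
F^4H_3^-&=\frac{g^4Y_+}{24\pi}-\frac{g^2}{32\pi}\big[M+(4M^2-t)A(t)\big],\\
F^4G_3^-&=\frac{\omega^2j}{16\pi}+\frac{g^4QY_-}{48\pi}+\frac{\omega}{12}\big[(1+5g^2)t-4(1+2g^2)M^2\big]\bar J(t)\\
&\quad+F^4\omega(\gamma_0+\gamma_1\omega^2+\gamma_2t),\\
F^4H_3^+&=\frac{g^4Y_-}{48\pi}+F^4\gamma_3\,\omega .
\end{aligned}\tag{5}
$$

The $\gamma_i$ are not new parameters. After subtraction of the pseudovector Born term, define the subthreshold coefficients by $\bar D^-=\nu(d^-_{00}+d^-_{10}\nu^2+d^-_{01}t+\dots)$ and $\bar B^+=\nu b^+_{00}+\dots$. Expanding Eq. (5) gives, to the accuracy needed,

$$
\begin{aligned}
\gamma_0&=d^-_{00}-\frac1{2F^2}-\frac{g^4M^2}{72\pi^2F^4}, & \gamma_1&=d^-_{10}+\frac{45+8g^4}{360\pi^2F^4},\\
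\gamma_2&=d^-_{01}+\frac{1+2g^2+2g^4}{288\pi^2F^4}, & \gamma_3&=\frac{b^+_{00}}{2m}+\frac{g^4}{72\pi^2F^4}.
\end{aligned}\tag{6}
$$

### The elastic cut

At $O(p^5)$, elastic unitarity involves $2T_1\,{\rm Re}\,T_3+T_2^2$, where $T_n$ is the static amplitude of order $p^n$. Since $T_1$ and $T_2$ contain only S and P waves,

$$
\rho_{\rm el}=\frac{k}{4\pi}\big(2S_1S_3+S_2^2\big)+\frac{k^3}{12\pi}\,q'_i\big(2p_1p_3+p_2^2\big)_{ij}q_j .
$$

Here $S_3=s^++s^-E$ and $p_3=p^++p^-E+\eta^+\Sigma+\eta^-E\Sigma$ are the projections

$$
s^\pm={\rm Re}\langle G_3^\pm\rangle_z,\qquad p^\pm=\frac3{k^2}{\rm Re}\langle zG_3^\pm\rangle_z,\qquad \eta^\pm=\frac32{\rm Re}\langle(1-z^2)H_3^\pm\rangle_z ,
$$

with $\langle\cdot\rangle_z=\frac12\int_{-1}^1dz$ and $t=-2k^2(1-z)$. Using $E^2=2+E$ and $\Sigma^2=2+\Sigma$, we find

$$
\begin{aligned}
\rho_{\rm el}[G^+]&=\frac k{4\pi}\Big[\frac{2\omega s^-}{F^2}+S_2^2\Big]+\frac{k^3Q}{12\pi}\Big[\frac{4(c_3^2+c_4^2)}{F^4}-\frac{2g^2(p^-+\eta^+)}{F^2\omega}\Big],\\
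\rho_{\rm el}[G^-]&=\frac{k\omega(s^++s^-)}{4\pi F^2}+\frac{k^3Q}{12\pi}\Big[\frac{2c_4^2}{F^4}-\frac{g^2(p^++p^-+2\eta^-)}{F^2\omega}\Big],\\
\rho_{\rm el}[H^+]&=\frac{k^3}{12\pi}\Big[\frac{2c_4^2}{F^4}-\frac{g^2(p^++\eta^++2\eta^-)}{F^2\omega}\Big],\\
\rho_{\rm el}[H^-]&=\frac{k^3}{12\pi}\Big[\frac{c_4(c_4-4c_3)}{F^4}-\frac{g^2(p^-+\eta^++2\eta^-)}{F^2\omega}\Big].
\end{aligned}\tag{7}
$$

### The $\pi\pi N$ cut

We need the tree amplitude for $\pi N\to\pi\pi N$, which is known (see, e.g., Ref. [20]) and which we derive in a compact form. Take three incoming pions with energies $\epsilon_a+\epsilon_b+\epsilon_c=0$, momenta $\mathbf p_a$ and velocities $\mathbf v_a=\mathbf p_a/\epsilon_a$. Let $\mathbf P=\mathbf p_a+\mathbf p_b+\mathbf p_c$ and $Z=M^2+\mathbf P^2$, and let $s_{bc}$ be the squared invariant mass of the pair $bc$. The amplitude has the form $\frac{ig}{2F^3}\sum_{\rm cyc}\tau^a\delta^{bc}\boldsymbol\sigma\cdot\mathbf R_a$, with four contributions to $\mathbf R_a$:

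| Graph | Contribution |
|---|---|
| Pion pole | $-(s_{bc}-M^2)\mathbf P/Z$ |
| Three-pion vertex | $-\frac12(\mathbf p_b+\mathbf p_c)$ |
| Two-pion and axial vertex | $-\frac12[(\epsilon_a-\epsilon_c)\mathbf v_b+(\epsilon_a-\epsilon_b)\mathbf v_c]$ |
| Three axial vertices | $-g^2[\epsilon_c\mathbf v_b(\mathbf v_a\cdot\mathbf v_c)+\epsilon_b\mathbf v_c(\mathbf v_a\cdot\mathbf v_b)]$ |

In the last line, a term proportional to $\epsilon^{abc}$ has dropped out because the energies sum to zero. Adding the four lines gives

$$
\mathbf R_a=\epsilon_c\mathbf v_b(1-g^2\mathbf v_a\cdot\mathbf v_c)+\epsilon_b\mathbf v_c(1-g^2\mathbf v_a\cdot\mathbf v_b)-(s_{bc}-M^2)\frac{\mathbf P}{Z}. \tag{8}
$$

Label the incoming pion by 0 and the outgoing ones by 1 and 2, with energies $\omega_i$ and momenta $\mathbf k_i$. From here on $s$ is the squared invariant mass of the outgoing pair. Define

$$
\mathbf K=\mathbf k_1+\mathbf k_2,\quad \mathbf p=\tfrac12(\mathbf k_1-\mathbf k_2),\quad \mathbf P=\mathbf q-\mathbf K,
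$$
$$
\delta=\frac{\omega_1-\omega_2}{\omega},\quad \zeta=\mathbf v_1\cdot\mathbf v_2,\quad \mathbf w=\omega_2\mathbf v_1+\omega_1\mathbf v_2 .
$$

The combinations of definite $\pi\pi$ isospin are $\mathbf U_0=3\mathbf R_0+\mathbf R_1+\mathbf R_2$, $\mathbf U_1=\mathbf R_1-\mathbf R_2$ and $\mathbf U_2=\mathbf R_1+\mathbf R_2$. Using $s_{01}+s_{02}+s=4M^2-Z$ and $s_{02}-s_{01}=-4\mathbf p\cdot\mathbf P$, they become

$$
\begin{aligned}
\mathbf U_0&=-2\mathbf w+g^2\Big[\zeta\mathbf q+\tfrac{1-3\delta}2\mathbf v_1(\mathbf v_2\cdot\mathbf q)+\tfrac{1+3\delta}2\mathbf v_2(\mathbf v_1\cdot\mathbf q)\Big]-\alpha_0\frac{\mathbf P}Z,\\
\mathbf U_1&=-\omega(\mathbf v_1-\mathbf v_2)+\delta(1-g^2\zeta)\mathbf q+g^2\big[\mathbf v_1(\mathbf v_2\cdot\mathbf q)-\mathbf v_2(\mathbf v_1\cdot\mathbf q)\big]+4(\mathbf p\cdot\mathbf P)\frac{\mathbf P}Z,\\
\mathbf U_2&=\mathbf w+g^2\big[\zeta\mathbf q-\mathbf v_1(\mathbf v_2\cdot\mathbf q)-\mathbf v_2(\mathbf v_1\cdot\mathbf q)\big]-\alpha_2\frac{\mathbf P}Z,
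\end{aligned}\tag{9}
$$

with $\alpha_0=2s-M^2$ and $\alpha_2=2M^2-s$.

In the isospin sum over the intermediate pair, a product $\mathbf R_i(\mathbf q')\mathbf R_j(\mathbf q)$ acquires the following weight:

- $3\tau^b\tau^a$ for $ij=00$;
- $\tau^b\tau^a$ if exactly one index is 0;
- $3\delta^{ba}$ for $ij=11,22$;
- $\tau^a\tau^b$ for $ij=12,21$.

The sum is diagonal in the $\mathbf U_I$, with coefficients $C_I^+\delta^{ba}+C_I^-E^{ba}$, where $C^+=(\frac13,1,\frac53)$ and $C^-=(\frac13,\frac12,-\frac56)$. Including a factor $\frac12$ from unitarity and $\frac12$ for identical pions,

$$
\rho_{\rm in}[G^\pm]+\Sigma_q\,\rho_{\rm in}[H^\pm]=\frac{g^2}{16F^6}\sum_IC_I^\pm\int d\Phi\;\boldsymbol\sigma\cdot\mathbf U_I(\mathbf q')\;\boldsymbol\sigma\cdot\mathbf U_I(\mathbf q), \tag{10}
$$

where $d\Phi=2\pi\delta(\omega-\omega_1-\omega_2)\prod_i d^3k_i/[(2\pi)^32\omega_i]$. This vanishes for $\omega<2M$. Appendix B reduces it to one-dimensional integrals valid for all $t\le0$.

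### The two-pion cut

Put $\kappa^2=t/4-M^2$ and $\beta_t=2\kappa/\sqrt t$. In the $t$-channel center-of-mass frame the nucleon four-velocity is $(0,i\mathbf e)$, with $\mathbf e$ a unit vector. Let $\mathbf n$ and $\mathbf n'$ be the directions of the external and intermediate pions, and put $z=\mathbf e\cdot\mathbf n$, $x=\mathbf e\cdot\mathbf n'$ and $y=\mathbf n\cdot\mathbf n'$. The external and intermediate pion energies are $\omega=i\kappa z$ and $\omega_x=i\kappa x$.

The spin-flip structure is linear in the part of $\mathbf n$ orthogonal to $\mathbf e$. Unitarity therefore reads

$$
{\rm Im}\,G^\pm=\frac{\beta_t}{32\pi}\big\langle T_{\pi\pi}^{I*}(y)\,G^\pm(\omega_x)\big\rangle,\qquad
{\rm Im}\,H^\pm=\frac{\beta_t}{32\pi}\Big\langle T_{\pi\pi}^{I*}(y)\,\frac{y-zx}{1-z^2}\,H^\pm(\omega_x)\Big\rangle . \tag{11}
$$

The average is over $\mathbf n'$, and $I=0,1$ for the signs $+,-$.

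Two products contribute at $O(p^5)$, and their imaginary parts cancel. The first is the tree $\pi\pi$ amplitude, $T^0_{\pi\pi}=(2t-M^2)/F^2$ or $T^1_{\pi\pi}=4\kappa^2y/F^2$, times $T_3$. The second is the $O(p^4)$ $\pi\pi$ amplitude $V^I(y)$ of Appendix A times $T_1$.

In $T_1$ the nucleon denominators are $\pm\omega_x-\nu_B$, with $\nu_B=(t-2M^2)/4m\to0^+$. This gives, with $1/\omega_x$ a principal value,

$$
\begin{aligned}
H_1^-&=\frac{\pi g^2}{2F^2\kappa}\delta(x), & G_1^+&=\frac{t-2M^2}2H_1^-,\\
H_1^+&=-\frac{g^2}{2F^2\omega_x}, & G_1^-&=\frac{(1-g^2)\omega_x}{2F^2}+\frac{t-2M^2}{2}H_1^+ .
\end{aligned}
$$

On the circle $x=0$ one has $y=\sqrt R\cos\phi$, where $R=1-z^2=1+\omega^2/\kappa^2$. At fixed $y$, the azimuthal average of $1/x$ is ${\rm sgn}(yz)(y^2+z^2-1)^{-1/2}$ where the root is real, and zero elsewhere. So for any odd function $f$,

$$
\big\langle f(y)/x\big\rangle=z\int_0^1du\,\frac{f(y_u)}{y_u},\qquad y_u^2=1+\frac{\omega^2}{\kappa^2}(1-u^2). \tag{12}
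$$

Inserting these expressions into Eq. (11) gives

$$
\begin{aligned}
\rho_t[G^+]&=\frac{\beta_t(2t-M^2)}{32\pi F^2}\langle G_3^+\rangle_x+\frac{g^2(t-2M^2)}{128F^2\sqrt t}\big\langle V^0(\sqrt R\cos\phi)\big\rangle_\phi,\\
\rho_t[H^-]&=\frac{\beta_t\kappa^2}{16\pi F^2}\big\langle(1-x^2)H_3^-\big\rangle_x+\frac{g^2}{64F^2\sqrt t}\Big\langle\frac{\cos\phi}{\sqrt R}V^1(\sqrt R\cos\phi)\Big\rangle_\phi,\\
\frac{\rho_t[G^-]}\omega&=\frac{\beta_t\kappa^2}{8\pi F^2}\Big\langle\frac{x^2G_3^-}{\omega_x}\Big\rangle_x+\frac{\beta_t}{64\pi F^2}\int_0^1\!du\Big[(1-g^2)uV^1(u)+\frac{g^2(t-2M^2)}{2\kappa^2}\frac{V^1(y_u)}{y_u}\Big],\\
\frac{\rho_t[H^+]}\omega&=\frac{\beta_tg^2}{64\pi F^2\kappa^2R}\int_0^1\!du\,\big[V^0(y_u)-V^0(u)\big].
\end{aligned}\tag{13}
$$

Here $G_3$ and $H_3$ are taken at $(\omega_x,t)$, and $A(t)$ and $\bar J(t)$ are replaced by their real parts. Both $V^0$ and $V^1/y$ are even in $y$, so Eq. (13) extends to all $\omega^2<0$.

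Each absorptive part has the required dimension and is at most logarithmic as $M\to0$. The integrals in Eq. (3) therefore converge, which completes the derivation of Eq. (2).

## 3. Checks, threshold studies and conclusions

We have made four analytic checks.

1. With tree amplitudes as input, the same unitarity relations return all the imaginary parts of Eq. (5).

2. At production threshold Eq. (8) gives $\mathbf R_1=\mathbf q/4$ and $\mathbf R_0=-3\mathbf q/4$. These reproduce the leading low-energy theorems of Ref. [20], which are $g_{\pi N}/(8mF^2)$ times $1$ and $-3$.

3. The terms with three axial vertices must be symmetric under exchange of spin and isospin. Accordingly, the $g^4$ terms of $\sum_IC_I^-\mathsf P_I^0$ and $\sum_IC_I^+\mathsf H_I^0$ in Appendix B both equal $g^4v_1^2v_2^2(3\delta^2-1)/6$.

4. The double spectral function can be computed from either channel, and the two results agree.

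For the last check, let $\beta^2=1-4M^2/s$, $\Theta=4\kappa^2(\omega^2-s)-s^2$ and $W^\pm=\sum_IC_I^\pm W_I$, with $W_I$ from Appendix B. In $\rho_{\rm in}$ the $t$-discontinuity comes only from ${\rm Im}\,\mathcal B=\pi/(2K\sqrt{t\Theta})$. In $\rho_t$ the $\omega^2$-discontinuity comes only from the crossed-channel cuts of $V^{0,1}$, which before subtractions are

$$
\frac1{32\pi^2F^4}\int_{4M^2}^\infty ds\,\beta W^\pm\Big[\frac1{s+2\kappa^2(1-y)}\pm\frac1{s+2\kappa^2(1+y)}\Big].
$$

For all four amplitudes, both routes lead to

$$
\begin{pmatrix}\rho_{st}[G^\pm]\\ \rho_{st}[H^\pm]\end{pmatrix}=\frac{g^2}{2048\pi^2F^6\sqrt t}\int_{4M^2}^\infty ds\,\frac{\theta(\Theta)\,\beta W^\pm}{\sqrt\Theta}\begin{pmatrix}t-2M^2\\ (s+2\kappa^2)/(\omega^2+\kappa^2)\end{pmatrix}, \tag{14}
$$

with support $(\omega^2-4M^2)(t-4M^2)>16M^4$. This tests the normalization and the spin-isospin algebra of Eqs. (10) and (13) against each other.

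We turn to threshold, where $D^\pm=4\pi(1+M/m)a^\pm_{0+}$. The functions $\Delta X$ do not change the eighteen subthreshold parameters, but they change the relation between those parameters and the scattering lengths. At $t=0$, Eq. (3) gives

$$
\Delta G^+(M,0)=\frac{2M^6}\pi\int_M^\infty\!d\omega\,\frac{\rho_s[G^+]}{\omega^5k^2},\qquad
\Delta G^-(M,0)=\frac{2M^7}\pi\int_M^\infty\!d\omega\,\frac{\rho_s[G^-]}{\omega^6k^2}. \tag{15}
$$

The substitution $\omega=M/\cos\theta$ yields the LEC-dependent parts in closed form:

$$
\begin{aligned}
\Delta G^+\big|_{\rm LEC}={}&\frac{M^5}{\pi F^4}\Big[(c_2+c_3)^2-2c_1(c_2+c_3)+\frac32c_1^2+\frac{c_3^2+c_4^2}8\Big]\\
&+\frac{M^3}{4\pi F^2}\Big[\gamma_0+2M^2(\gamma_1-\gamma_2)-\frac{g^2M^2}4(2\gamma_2+\gamma_3)\Big],\\
\Delta G^-\big|_{\rm LEC}={}&\frac{M^3}{6\pi^2F^2}\big[2\gamma_0+M^2(3\gamma_1-2\gamma_2)\big]+\frac{M^5}{15\pi^2F^4}\big(c_4^2-g^2F^2\gamma_2\big).
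\end{aligned}\tag{16}
$$

The remainder of Eq. (15) depends only on $g$, $F$ and $M$.

Take the $O(p^4)$ Fit I values of Ref. [7], $c_{1,\dots,4}=(-1.09,\,2.79,\,-5.32,\,2.38)\ {\rm GeV}^{-1}$. The first line of Eq. (16) alone then shifts $a^+_{0+}$ by about $15\times10^{-3}M^{-1}$. This is only one part of the correction, but it is ten times the uncertainty of the empirical value $-0.9(1.4)\times10^{-3}M^{-1}$ quoted in Ref. [10].

In conclusion, Eqs. (2), (3), (7), (10) and (13) give the $\pi N$ amplitude through $O(p^5)$. Beyond the $O(p^4)$ parameters they require only the mesonic constants $\bar\ell_{1,\dots,4}$ and the five constants $f_i$. They also cover the region $\omega^2<0<t$ needed for two-pion exchange between nucleons [15].

The result holds at fixed pion mass, since the quark mass dependence of the polynomial coefficients has not been determined. The $\Delta(1232)$ enters only through the LECs. We have not evaluated the dispersion integrals numerically or fitted data.

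## Appendix A. Definition of loop functions

The functions of $\omega$, continued to $\omega+i0$ above threshold, are

$$
r=-\sqrt{M^2-\omega^2},\qquad j=\frac2\pi\,r\arcsin\frac\omega M,\qquad Y_+=\frac{k^2r-M^3}{\omega^2},\qquad Y_-=\frac{k^2}{\omega^2}\Big(j+\frac{2\omega}\pi\Big).
$$

The functions of $t$ are

$$
A(t)=\frac1{2\sqrt{-t}}\arctan\frac{\sqrt{-t}}{2M},\qquad \bar J(t)=\frac t{16\pi^2}\int_{4M^2}^\infty\frac{ds\,\sqrt{1-4M^2/s}}{s(s-t)} .
$$

The $O(p^4)$ part of the $\pi\pi$ amplitude [21], in terms of physical $M$ and $F$, is

$$
\begin{aligned}
F^4V(s,t,u)={}&\tfrac12(s^2-M^4)\bar J(s)+\tfrac16\Big\{\big[t(t-u)-2M^2t+4M^2u-2M^4\big]\bar J(t)+(t\leftrightarrow u)\Big\}\\
&+\frac1{96\pi^2}\Big\{2(\bar\ell_1-\tfrac43)(s-2M^2)^2+(\bar\ell_2-\tfrac56)\big[s^2+(t-u)^2\big]\\
&\qquad\qquad+12M^2s(\bar\ell_4-1)-3M^4(\bar\ell_3+4\bar\ell_4-5)\Big\}.
\end{aligned}
$$

With $s_\pm=-2\kappa^2(1\mp y)$, the isospin amplitudes are

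$$
V^0(y)=3V(t,s_+,s_-)+V(s_+,t,s_-)+V(s_-,t,s_+),\qquad V^1(y)=V(s_+,t,s_-)-V(s_-,t,s_+).
$$

## Appendix B. Reduction of the three-body integral

Each $\mathbf U_I$ in Eq. (9) is a part linear in $\mathbf q$ plus a pole part. The phase space can be written in two ways:

$$
d\Phi=\frac{k_1k_2\,d\omega_1}{8\pi^3}\langle\cdot\rangle_{\hat{\mathbf k}_1,\hat{\mathbf k}_2}=\frac{\beta K^2dK}{16\pi^3}\langle\cdot\rangle_{\hat{\mathbf K},\xi,\phi},\qquad s=\omega^2-K^2 .
$$

In the second form $\xi$ is uniform on $[-\beta,\beta]$ and $\omega_{1,2}=(\omega\pm\xi K)/2$. Relative to $\mathbf K$, the vector $\mathbf p$ has $p_\parallel=\xi\omega/2$, $p_\perp^2=s(\beta^2-\xi^2)/4$ and azimuth $\phi$.

We use the first form for the product of the linear parts and the second for all other terms. The integral in Eq. (10) then equals $(\mathcal G_I+\Sigma_q\mathcal H_I)/16\pi^3$, where

$$
\begin{aligned}
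\mathcal G_I&=\int_0^{\sqrt{\omega^2-4M^2}}\!\!dK\,K^2\beta\,\big(W_I\mathcal B_G+\mathsf S_I+Q\,\mathsf P_I\big)+2\int_M^{\omega-M}\!\!d\omega_1\,k_1k_2\,\big(\mathsf S_I^0+Q\,\mathsf P_I^0\big),\\
\mathcal H_I&=\int_0^{\sqrt{\omega^2-4M^2}}\!\!dK\,K^2\beta\,\big(W_I\mathcal B_H+\mathsf H_I\big)+2\int_M^{\omega-M}\!\!d\omega_1\,k_1k_2\,\mathsf H_I^0 .
\end{aligned}\tag{B.1}
$$

The entries are derived below.

**Product of the linear parts.** Write the linear part as $\mathbf a+\mathsf b\,\mathbf q$, with $\mathsf b$ a matrix. Rotational averaging gives

$$
\mathsf S^0=\langle\mathbf a^2\rangle,\qquad \mathsf P^0=\tfrac13\langle{\rm tr}\,\mathsf b^T\mathsf b\rangle,\qquad \mathsf H^0=\tfrac16\langle({\rm tr}\,\mathsf b)^2-{\rm tr}\,\mathsf b^2\rangle .
$$

With $\langle\zeta\rangle=0$, $\langle\zeta^2\rangle=v_1^2v_2^2/3$ and $\Gamma=g^4v_1^2v_2^2$, one obtains:

| $I$ | $\mathsf S^0_I$ | $\mathsf P^0_I$ | $\mathsf H^0_I$ |
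|---|---|---|---|
| 0 | $4(\omega_2^2v_1^2+\omega_1^2v_2^2)$ | $\Gamma(\frac79+\delta^2)$ | $\frac12\Gamma(1+\delta^2)$ |
| 1 | $\omega^2(v_1^2+v_2^2)$ | $\delta^2+\frac19\Gamma(4+3\delta^2)$ | $\delta^2+\frac19\Gamma(2+3\delta^2)$ |
| 2 | $\omega_2^2v_1^2+\omega_1^2v_2^2$ | $\frac79\Gamma$ | $-\frac13\Gamma$ |

**Averages over $\hat{\mathbf K}$.** Put $b=\omega^2+K^2$ and $\Upsilon=s^2+4M^2K^2$, and let primes refer to $\mathbf q'$. Since $Z=b-2\mathbf q\cdot\mathbf K$,

$$
L=\Big\langle\frac1Z\Big\rangle=\frac1{4kK}\ln\frac{b+2kK}{b-2kK},\qquad
\mathcal B=\Big\langle\frac1{ZZ'}\Big\rangle=\int_0^1\frac{d\lambda}{\Upsilon-4K^2t\,\lambda(1-\lambda)} . \tag{B.2}
$$

For $t<0$ the last integral equals ${\rm artanh}\big(K\sqrt{-t}/\sqrt{\Upsilon-K^2t}\big)\big/\big(K\sqrt{-t}\sqrt{\Upsilon-K^2t}\big)$.

All other averages follow from

$$
2\mathbf K\cdot\mathbf P=s-Z,\qquad 2\mathbf q\cdot\mathbf P=Z+s-2M^2,\qquad 2\mathbf P'\cdot\mathbf P=Z+Z'+t-2M^2 .
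$$

In particular, $\langle\boldsymbol\sigma\cdot\mathbf P'\,\boldsymbol\sigma\cdot\mathbf P/ZZ'\rangle=\mathcal B_G+\Sigma_q\mathcal B_H$, with

$$
\mathcal B_G=\Big(\frac t2-M^2\Big)\mathcal B+L,\qquad \mathcal B_H=\frac{(2s-4M^2+t)\mathcal B+2L}{4k^2+t}.
$$

There is no pole at $t=-4k^2$, because $\mathcal B=L/b$ there. We also need

$$
\pi_\parallel=\frac{\langle P_\parallel q_\parallel/Z\rangle}{k^2}=\frac{s(bL-1)}{4k^2K^2},\qquad
\pi_\perp=\frac{\langle P_\perp^2/Z\rangle}{2k^2}=\frac{b-\Upsilon L}{8k^2K^2},
$$

and $\langle\mathbf P/Z\rangle=\Lambda\mathbf q$, where $\Lambda=\pi_\parallel+2\pi_\perp$.

**Averages over $\xi$ and $\phi$.** With $\Omega=4\omega_1\omega_2=\omega^2-\xi^2K^2$, define

$$
\chi=\Big\langle\frac1\Omega\Big\rangle=\frac1{2\beta K\omega}\ln\frac{\omega+\beta K}{\omega-\beta K},\qquad \chi_2=\Big\langle\frac{\xi^2}\Omega\Big\rangle=\frac{\omega^2\chi-1}{K^2}.
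$$

Then $\langle\mathbf w\rangle=\bar w\,\mathbf K$ and $\langle\delta(1-g^2\zeta)\mathbf p\rangle=\bar e\,\mathbf K/2$, where

$$
\bar w=\frac{2\omega^2(1-s\chi)}{K^2}-1,\qquad \bar e=\frac{(1-g^2)\beta^2}3+2g^2(s-2M^2)\chi_2 .
$$

The longitudinal and transverse parts of $\langle\zeta\rangle$ are

$$
\zeta_\parallel=\frac{\omega^2-sb\chi}{K^2},\qquad \zeta_\perp=\frac{\Upsilon\chi-s}{K^2}.
$$

**Isospin 0 and 2.** The product of the pole parts gives $W_I=\alpha_I^2$. The averaged $g^2$ term of $\mathbf U_I$ is $g^2[\lambda_I\mathbf q+\mu_I\hat{\mathbf K}(\hat{\mathbf K}\cdot\mathbf q)]$, where

$$
\lambda_0=\zeta_\parallel+\tfrac32\zeta_\perp,\quad \mu_0=\zeta_\parallel-\tfrac12\zeta_\perp,\qquad \lambda_2=\zeta_\parallel,\quad \mu_2=\zeta_\perp-2\zeta_\parallel .
$$

The interference terms are therefore

$$
\begin{aligned}
\mathsf S_0&=-2\alpha_0\bar w(1-sL), & \mathsf S_2&=\alpha_2\bar w(1-sL),\\
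\mathsf P_I&=-2g^2\alpha_I(\lambda_I\Lambda+\mu_I\pi_\parallel), & \mathsf H_I&=-2g^2\alpha_I(\lambda_I\Lambda+\mu_I\pi_\perp).
\end{aligned}
$$

**Isospin 1.** From $\langle p_ip_j\rangle=\beta^2(s\delta_{ij}+K_iK_j)/12$ one finds

$$
16\langle(\mathbf p\cdot\mathbf P')(\mathbf p\cdot\mathbf P)\rangle=W_1+\frac{\beta^2}3\big[s(Z+Z')+ZZ'\big],\qquad W_1=\frac{(s-4M^2)(s-4M^2+2t)}3 .
$$

The square bracket produces the first term of $\mathsf S_1$ and of $\Xi$ below. The interference terms follow from the average defining $\bar e$ and from

$$
\begin{aligned}
\langle(\mathbf v_1-\mathbf v_2)_i\,p_j\rangle&=s\omega\chi_2\hat K_i\hat K_j-\tfrac12\omega\zeta_\perp(\delta_{ij}-\hat K_i\hat K_j),\\
\langle(v_{1i}v_{2j}-v_{2i}v_{1j})\,p_l\rangle&=-\tfrac12\zeta_\perp(\delta_{il}K_j-K_i\delta_{jl}).
\end{aligned}
$$

The result is

$$
\begin{aligned}
\mathsf S_1&=\frac{\beta^2}3(\omega^2-s^2L)-8\omega^2\big[s\chi_2(1-M^2L-2k^2\pi_\perp)-k^2\zeta_\perp\pi_\perp\big],\\
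\mathsf P_1&=\Xi-8g^2K^2\zeta_\perp\pi_\perp,\qquad \mathsf H_1=\Xi-4g^2K^2\zeta_\perp\pi_\perp,\\
\Xi&=\frac{\beta^2}3(1+2s\Lambda)+2\bar e\,(s\Lambda-1).
\end{aligned}
$$
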